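\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}
\title{Counting angles: simpler linear-time approximations\\
for unit disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Fonseca, Pereira de S\'a and de Figueiredo proved that maximum-weight
independent sets and minimum dominating sets of unit disk graphs can be
$(4+\eps)$-approximated in linear time. Their first proof depends on the
Four-Color Theorem, and their second on a case analysis of circular arcs and
annular sectors. We derive both results from one elementary bound on angles.
For independent sets, the new algorithm needs no coloring, shifting or
exhaustive search, and it attains the better ratio $3+\eps$ in $O(n/\eps)$
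time. For dominating sets, a sum of five angles replaces the case analysis.
A separate short argument improves their ratio for rectangles of bounded size
from $6+\eps$ to $3+\eps$.
\end{abstract}

\section{Introduction}\label{s:intro}

A geometric graph on $n$ points may have $m=\Theta(n^2)$ edges, so an
algorithm that is to run in $O(n)$ time must work from the coordinates and
ignore most of the edges. This paper shows that, for two classical problems,
very little geometry is needed to do so.

The \emph{unit disk graph} (UDG) of a set $P$ of $n$ points in the plane joins
two points when their distance is at most $1$. (The threshold $2$ used
in~\cite{source} differs only by a change of scale.) We consider the following
problems.
\begin{itemize}
\item \emph{Maximum-weight independent set} (WIS): the points have real
weights, and a heaviest set of pairwise non-adjacent points is sought.
\item \emph{Minimum dominating set} (DS): a smallest subset of $P$ that
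contains or is adjacent to each point of $P$ is sought.
\end{itemize}

For the DS, Marathe \emph{et al.}~\cite{marathe} showed by counting angles
that every maximal independent set is a $5$-approximation. Local improvements
lower the ratio to $44/9$ in $O(n\log n)$ time~\cite{sub5}. The shifting
strategy~\cite{baker,shifting} gives ratio $1+\eps$, but the degree of the
running time grows with $1/\eps$~\cite{hunt}.

For the WIS, ratio $2.16$ is attainable in quadratic time~\cite{matsui}, and
in $O(n\,\mathrm{polylog}\,n)$ time with advanced data structures~\cite{das}.
More relevant here is the observation of~\cite{marathe} that a leftmost point
has at most three independent neighbors. Combined with the local-ratio
technique~\cite{barnoy,bye}, in the form given for ordered graphs by Akcoglu
\emph{et al.}~\cite{akcoglu}, it yields a $3$-approximation (see
also~\cite{kammer,ye}). That algorithm sorts the points and visits every edge.

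The main result of da Fonseca, Pereira de S\'a and de
Figueiredo~\cite[Theorems 2 and 5]{source} is that, for each fixed $\eps>0$,
\emph{both problems can be $(4+\eps)$-approximated in $O(n)$ time on a real
RAM with floor function and constant-time hashing, and in $O(n\log n)$ time
without these two operations.} Their result covers a partial version of the
DS as well. They use shifting to reach instances of constant diameter, and
solve each instance by exhaustive search in a coreset. The difficulty lies in
showing that the coreset loses a factor of at most $4$. We know of no other
proof of either result.

\paragraph{Our results.}
We prove both results in full, using no external theorem. For the WIS
(Section~\ref{s:wis}), we run the local-ratio algorithm and drop a point once
its residual weight is small compared with the weights in its grid cell. This
makes the running time linear. It removes the coreset, the planarity argument,
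the Four-Color Theorem and the shifting, and it proves more
(Table~\ref{t:table}). In particular, $\eps=1$ gives ratio $4$ in $O(n)$ time.
The idea of ignoring small residual weights to shorten a local-ratio
computation was used by Paz and Schwartzman~\cite{paz} for matchings in
streams.

For the DS (Section~\ref{s:ds}), we keep from~\cite{source} the shifting, the
search among the extreme points of grid cells, and the replacement of an
optimal point by two extreme points that form an angle of at least $90^\circ$.
The bulk of the proof in~\cite{source} then describes the region that these
two points miss, splits it into sectors, bounds their diameters and covers
them by further coreset points. We instead finish the solution greedily, in
the spirit of~\cite{sub5,marathe}. The shape of the missed region then becomes
irrelevant. It only matters that the region has no three independent points,
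which follows by adding five angles.

Section~\ref{s:rect}, on which the proofs above do not depend, improves the
result of~\cite[Theorem 10]{source} on rectangles and avoids its use of
Borodin's theorem on coloring $1$-planar graphs. We do not revisit the vertex
cover result of Marx~\cite{marx}, which is rederived in~\cite{source}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ll|ll}
 & \multicolumn{2}{c|}{in \cite{source}} & \multicolumn{2}{c}{here}\\
 & ratio & time & ratio & time\\ \hline
\rule{0pt}{3ex}WIS on UDGs & $4+\eps$ & $2^{O(1/\eps^2)}n$
 & $3+\eps$ & $O(n/\eps)$\\
DS on UDGs & $4+\eps$ & $2^{O(1/\eps^2)}n$
 & $4+\eps$ & $2^{O(1/\eps^2)}n$\\
WIS on bounded rectangles ($\eps$ fixed) & $6+\eps$ & $O(n)$
 & $3+\eps$ & $O(n)$
\end{tabular}
\caption{\label{t:table}Guarantees given by the original proofs and by the
new ones.}
\end{table}

\section{The angle counting method}\label{s:method}

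Both analyses bound the number of independent points around a point $p$ by
adding up the angles that they form at $p$. This section sets up the grid and
the one inequality that they share.

\paragraph{Definitions.}
We say that $p$ \emph{dominates} $q$ when $\|pq\|\le1$, so every point
dominates itself. Points at pairwise distances greater than $1$ are
\emph{independent}. We write $\OPT$ for an optimal solution, and $f(X)$ for
the sum of a function $f$ over a set $X$. It suffices to treat $0<\eps\le1$.

For integers $a,b$, the \emph{cell} with indices $(a,b)$ is the square
$[\frac a3,\frac{a+1}3)\times[\frac b3,\frac{b+1}3)$. Its \emph{vicinity}
consists of the $7\times7$ cells centered at it. Two points of one cell are at
distance less than $1/2$, and a point dominates nothing outside the vicinity
of its cell. Only non-empty cells are stored.

\paragraph{Model of computation.}
Running times refer to the real RAM with floor function and constant-time
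hashing. For fixed $\eps$, our algorithms use these operations $O(n)$ times,
to distribute points among grid squares and to look up squares. They can be
avoided as follows. Sort the points by $x$-coordinate, shrink to $2$ every
larger gap between consecutive coordinates, and do the same for $y$. The graph
is preserved, because each coordinate difference is either unchanged or at
least $2$ both before and after. After a translation all coordinates lie in
$[0,2n]$, so binary search computes floors and a balanced search tree replaces
hashing. The total time is then $O(n\log n)$.

\begin{lem}\label{l:angle}
If $p$ dominates two independent points $u,v$, then $u,v\ne p$ and
$\angle upv>60^\circ$. If, in addition, $u$ lies in the cell of $p$, then
$\angle upv>75^\circ$.
\end{lem}
\begin{proof}
The lengths $a=\|pu\|$ and $b=\|pv\|$ are at most $1$, and they are positive
because $\|uv\|>1$. By the law of cosines and $(1-a^2)(1-b^2)\ge0$,
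\[
2ab\cos\angle upv<a^2+b^2-1\le a^2b^2 .
\]
Hence $\cos\angle upv<a/2\le\cos60^\circ$. If $u$ lies in the cell of $p$,
then $a/2<1/4<\cos75^\circ$.
\end{proof}

\section{WIS on UDGs}\label{s:wis}

The algorithm of this section handles point sets of any diameter directly.

\begin{thm}\label{t:wis}
A $(3+\eps)$-approximation to the WIS on the UDG of $n$ given points with real
weights $w$ can be computed in $O(n/\eps)$ time.
\end{thm}
\begin{proof}
Discard the points of non-positive weight. Let $\delta=\eps/64$, and let $M_C$
be the largest weight in the cell $C$. Each point $v$ has a \emph{residual
weight} $r(v)$, initially $w(v)$. A point $v\in C$ is \emph{alive} as long as
$r(v)>\delta M_C$. It is \emph{ready} if it is the first alive point of the
vicinity of $C$, in the lexicographic order of the coordinates $(x,y)$. If any
point is alive, then the first alive point overall is ready. The algorithm has
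two steps.
\begin{enumerate}
\item While some point is alive, choose any ready point $p$. Let $t_p=r(p)>0$,
and let $N_p$ be the set of alive points dominated by $p$, including $p$.
Subtract $t_p$ from $r(v)$ for all $v\in N_p$.
\item Starting with $I=\emptyset$, visit the chosen points in reverse order,
and add $p$ to $I$ whenever $I\cap N_p=\emptyset$. Return $I$.
\end{enumerate}
The set $I$ meets every $N_p$. It is independent, since any neighbor of $p$
that is chosen after $p$ belongs to $N_p$.

\emph{Approximation ratio.} At the end, every set $X$ of points satisfies
\begin{equation}\label{e:split}
w(X)=r(X)+\sum_{p\text{ chosen}}t_p\,|X\cap N_p| .
\end{equation}
Chosen points end with residual weight $0$, so taking $X=I$ gives
$w(I)\ge\sum_p t_p$.

Now take $X=\OPT$. The set $N_p$ lies in the closed half-plane to the right of
$p$. By Lemma~\ref{l:angle}, four independent points of $N_p$ would span more
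than $3\cdot60^\circ$ at $p$, so $|\OPT\cap N_p|\le3$. Next, divide the cells
into $16$ classes according to their indices modulo $4$. Taking a heaviest
point from each cell of one class gives an independent set, so
$\sum_CM_C\le16\,w(\OPT)$. Since $\OPT$ has at most one point per cell and no
point remains alive,
$r(\OPT)\le\delta\sum_CM_C\le\frac\eps4\,w(\OPT)$. Thus (\ref{e:split}) gives
\[
w(\OPT)\le\frac\eps4\,w(\OPT)+3\,w(I).
\]
The ratio is therefore at most $3/(1-\eps/4)$, which is at most $3+\eps$ for
$\eps\le1$.

\emph{Running time.} Choosing a point of $C$ subtracts more than $\delta M_C$
from every alive point of $C$, so at most $1/\delta$ points of $C$ are chosen.
Each choice is carried out by scanning the vicinity of $C$. Every point is
thus scanned at most $49/\delta$ times, which also bounds the work of Step~2.
To find ready points, let each cell store its first alive point, updated
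during the scans. Whether a cell holds a ready point can then be tested in
$O(1)$ time, and we keep the cells that do in a doubly linked list. A choice
changes only $O(1)$ cells, so only $O(1)$ cells must be tested again. The
total time is $O(n/\eps)$.
\end{proof}

\section{DS for UDGs}\label{s:ds}

As in~\cite{source}, we solve the more general \emph{minimum partial
dominating set} problem (PDS). Its input is a pair $P'\subseteq P$, and it
asks for a smallest subset of $P$ that dominates every point of $P'$. The DS
is the case $P'=P$.

In each cell, fix a leftmost, a rightmost, a lowest and a highest point of
$P$, and call these points \emph{extreme}. The next lemma contains all the
geometry of this section.

\begin{lem}\label{l:two}
The cell of any $p\in P$ has extreme points $q_1,q_2$ such that, among the
points dominated by $p$ but by neither $q_1$ nor $q_2$, no three are
independent.
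\end{lem}
\begin{proof}
If $p$ is extreme, take $q_1=q_2=p$. Otherwise, place the origin at $p$. Two
extreme points $q_1,q_2$ of the cell lie in opposite closed quadrants. Indeed,
the leftmost and the rightmost do, unless both are strictly above $p$ or both
are strictly below it. In that case, the lowest or the highest point,
respectively, is opposite one of them. Hence $\angle q_1pq_2\ge90^\circ$.

Suppose that three independent points $v_1,v_2,v_3$ are dominated by $p$ but
by neither $q_1$ nor $q_2$. Label the rays $pq_i$ with $45^\circ$ and the rays
$pv_j$ with $30^\circ$. The angle between the rays $pq_1$ and $pq_2$ is at
least the sum of their labels. By Lemma~\ref{l:angle}, the angle between any
other two of the five rays exceeds the sum of their labels. Adding the five
angles between consecutive rays around $p$, we reach the contradiction
\[
360^\circ>2\,(2\cdot45^\circ+3\cdot30^\circ)=360^\circ.\qedhere
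\]
\end{proof}

We first apply the lemma to inputs of bounded diameter.

\begin{thm}\label{t:small}
If $P$ has $n$ points and diameter at most $d$, where $d\ge1$, then a
$4$-approximation to the PDS can be computed in $2^{O(d^2)}n$ time.
\end{thm}
\begin{proof}
Complete each set $S$ of extreme points greedily: scan $P'$, and add every
point that the current set does not dominate. Return the smallest set
obtained. The added points are independent, so they lie in distinct cells. As
there are $O(d^2)$ cells, we make $2^{O(d^2)}$ scans, each in $O(d^2n)$ time.

Let $S$ consist of the points $q_1,q_2$ given by Lemma~\ref{l:two} for all
$p\in\OPT$, so that $|S|\le2\,|\OPT|$. The points added to $S$ are independent
and are not dominated by $S$. Each of them is dominated by some $p\in\OPT$,
and by the lemma each $p$ dominates at most two of them. The completed set
therefore has at most $4\,|\OPT|$ points.
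\end{proof}

The usual shifting argument~\cite{shifting,hunt} removes the bound on the
diameter.

\begin{thm}\label{t:ds}
A $(4+\eps)$-approximation to the PDS on $n$ given points, and hence to the
DS, can be computed in $2^{O(1/\eps^2)}n$ time.
\end{thm}
\begin{proof}
Let $k=\lceil12/\eps\rceil$. For $i=0,\dots,k-1$, tile the plane with square
\emph{blocks} of side $2k$, half-open like the cells, with a corner at
$(2i,2i)$. For a block $B$, let $P_B$ be the set of points $(x,y)\in P$ whose
box $[x-1,x+1]\times[y-1,y+1]$ meets $B$. Apply Theorem~\ref{t:small} to the
pair $P'\cap B\subseteq P_B$ for every block that meets $P'$, and let $D_i$ be
the union of the solutions over the $i$th tiling. Each $D_i$ dominates $P'$.
Return the smallest.

The interval $(x-1,x+1]$ contains exactly one even integer. Hence a box meets
two columns of blocks in one tiling, and a single column in all the others.
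The same holds for rows, so over all $k$ tilings a point belongs to at most
$k+3$ sets $P_B$. These sets have diameter $O(k)$, which gives the running
time. Moreover, $\OPT\cap P_B$ dominates $P'\cap B$. Summing over the blocks
of all tilings,
\[
\min_i|D_i|\le\frac1k\sum_B4\,|\OPT\cap P_B|
\le\frac{4(k+3)}k\,|\OPT|\le(4+\eps)\,|\OPT|.\qedhere
\]
\end{proof}

Theorems~\ref{t:wis} and~\ref{t:ds}, with the remarks on the model in
Section~\ref{s:method}, complete the proof of the main result
of~\cite{source}.

\section{WIS for Rectangles of Bounded Size}\label{s:rect}

The input now consists of $n$ weighted, closed, axis-aligned rectangles with
side lengths in $[1,\lambda]$, and independent means pairwise disjoint. The
algorithm of~\cite{source} discretizes both coordinates. We discretize only
one, and treat the other exactly by the earliest-finish rule of interval
scheduling, after a standard rounding of the weights. The \emph{stretch} of
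$[a,b]\times[c,d]$ is the rectangle
$[a,b]\times[\lfloor2c\rfloor/2,\lceil2d\rceil/2]$.

\begin{lem}\label{l:rect}
Pairwise disjoint rectangles of height at least $1$ can be colored with three
colors so that rectangles of the same color have disjoint stretches.
\end{lem}
\begin{proof}
Color greedily, in the order of the left sides. Suppose that the stretch of
$R$ meets that of an earlier rectangle $R'$. Then $R'$ meets the vertical line
through the left side of $R$, at distance less than $1$ from $R$. The
rectangles cut this line in disjoint segments of length at least $1$, so $R'$
is immediately above or immediately below $R$ along the line. At most two
colors are thus forbidden for $R$.
\end{proof}

\begin{thm}\label{t:rect}
For fixed $\lambda\ge1$ and $\eps>0$, a $(3+\eps)$-approximation to the WIS on
$n$ axis-aligned rectangles with side lengths in $[1,\lambda]$ can be computed
in $O(n)$ time.
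\end{thm}
\begin{proof}
Discard the rectangles of non-positive weight, and fix an integer $k\ge4$ with
$(1-\frac2k)(\frac13-\frac1k)\ge\frac1{3+\eps}$.

Suppose first that all rectangles lie in a square of side $\lambda k$, so that
an independent set has at most $K=\lceil\lambda k\rceil^2$ members. Round the
weights down to multiples of $W/(kK)$, where $W$ is the largest weight. An
independent set loses at most $W/k\le w(\OPT)/k$. By Lemma~\ref{l:rect}, some
set $J$ with pairwise disjoint stretches has rounded weight at least
$(\frac13-\frac1k)\,w(\OPT)$.

The \emph{type} of a rectangle consists of its rounded weight and the
$y$-range of its stretch. There are $O(1)$ types. For each sequence of types
$\tau_1,\dots,\tau_s$ with $s\le K$, try to pick rectangles $R_1,\dots,R_s$ in
turn. The candidates for $R_j$ are the rectangles of type $\tau_j$ that lie
strictly to the right of every $R_i$, $i<j$, for which the $y$-ranges of
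$\tau_i$ and $\tau_j$ meet. Pick a candidate whose right side is leftmost, and
abandon the sequence if there is none. Each of these $O(1)$ runs takes $O(n)$
time, and a completed run gives an independent set. Return the heaviest.

Let $J_1,\dots,J_s$ be the members of $J$ in the order of their left sides,
and consider the run on their types. By induction, $R_j$ exists and ends no
farther to the right than $J_j$. Indeed, if $i<j$ and the $y$-ranges of
$\tau_i$ and $\tau_j$ meet, then $J_j$ lies strictly to the right of $J_i$,
and hence of $R_i$. So $J_j$ is a candidate. This run therefore attains the
rounded weight of $J$.

For a general input and $i=0,\dots,k-1$, tile the plane with half-open blocks
of side $\lambda k$ with a corner at $(\lambda i,\lambda i)$. Run the above
algorithm on the rectangles contained in each block, and take the union of the
solutions. Return the heaviest of the $k$ unions. A rectangle meets two
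columns in at most one tiling, and two rows in at most one. Some tiling thus
keeps at least a fraction $1-\frac2k$ of the weight of $\OPT$, and the ratio
follows from the choice of $k$.
\end{proof}

Without floor function and hashing, the time is $O(n\log n)$: shrink the gaps
between the centers as in Section~\ref{s:method}, with $2\lambda$ in place of
$2$.

\section{Conclusion}\label{s:conclusion}

The linear-time approximations of~\cite{source} for unit disk graphs follow
from two counts. Three angles greater than $60^\circ$ do not fit in a
half-plane, and the five angles of Lemma~\ref{l:two} do not fit around a
point.

The constant $3$ in the analysis of Theorem~\ref{t:wis} cannot be lowered.
Take the origin and the three points of the unit circle at angles $0^\circ$
and $\pm80^\circ$, all of weight $1$. The algorithm returns only the origin,
while the other three points are independent.

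We leave two questions open. Can the WIS on UDGs be approximated with a ratio
below $3$ in linear time? Can ratio $4+\eps$ for the DS be reached in time
linear in $n$ and polynomial in $1/\eps$?

\end{document}
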